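\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{5mm}

\begin{center}

  {\large
    Missing cluster sizes and the likelihood of\\
    the $A$-hypergeometric distribution on integer partitions}

  \vspace{1cm}

  {\bf Abstract}

\end{center}

The $A$-hypergeometric distribution associated with the rational normal curve
is a probability law on the partitions of $n$ into $k$ parts. Mano proved that,
for $n\ge k+2\ge 4$, a single observed partition never admits a maximum
likelihood estimator. His proof combines the geometry of the Newton polytope
with the existence criterion for exponential families. We give a proof of a few
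lines that needs neither: every partition misses some possible cluster size,
and lowering the parameter of that size raises the likelihood. The same
argument excludes a maximum likelihood estimator for any sample of at most
$(n-k)/2$ partitions. For $n-k\ge 6$, the smallest sample size at which
the estimator can exist is determined.

\vspace{1cm}

\section{Introduction}

An $A$-hypergeometric polynomial is a polynomial solution of the system of
differential equations of Gel'fand, Kapranov, and Zelevinsky
\cite{gelfand1990}. Its terms, divided by their sum, form
the $A$-hypergeometric distribution studied by Takayama et al.\
\cite{takayama2018}. Mano \cite{mano2017} examined the case of the rational
normal curve. There the distribution is supported on integer partitions, and it
is the law of a multiplicative exchangeable random partition given its number
of clusters (see \cite{pitman2006} for background). The main theorem of that
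work, Theorem~5.1 of \cite{mano2017}, states that with probability one a single
partition has no maximum likelihood estimator (MLE).

The proof in \cite{mano2017} starts from a general criterion
\cite{barndorff-nielsen1978,brown1986}: in a regular exponential family,
the MLE exists exactly when the sufficient statistic is in the relative
interior of the convex hull of the support. This hull, the Newton polytope, is
then compared with the partition polytope of Shlyk \cite{shlyk2005}, which is
a pyramid; the ranges $k\ge n/2$ and $k<n/2$ are treated separately. Remark~5.3
of \cite{mano2017} shortens the geometric step by reading the pyramid off
the last coordinate, and this is the simplest earlier argument known to us. In
the present paper, the criterion, the polytopes, and the case distinctions are
all dropped. We only use that a partition cannot contain every possible cluster
size. The idea that a zero in the sufficient statistic obstructs the MLE is
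classical, and is familiar from zero margins of contingency tables
\cite{haberman1974,eriksson2006}. The point here is that such a zero is always
present.

Three sections follow. Section~\ref{sect:dist} fixes the notation.
Section~\ref{sect:MLE} contains the proof of Mano's theorem, which is complete
in itself. Section~\ref{sect:multi} is a supplement on samples of $N$
partitions. We will see that the same proof applies whenever $2N\le n-k$, and
that this bound is essentially the best possible.

\section{The $A$-hypergeometric distribution on integer partitions}
\label{sect:dist}

In this section, we recall the model of Section~5 of \cite{mano2017}. As there,
we assume throughout that
\[
  n\ge k+2\ge 4.
\]
In a partition of $n$ into $k$ positive parts, or clusters, no size exceeds
$m:=n-k+1\ge 3$. A partition is recorded by its size index $s=(s_1,...,s_m)$,
where $s_i$ counts the clusters of size $i$. With
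${\mathbb N}:=\{0,1,2,...\}$, the set of size indices is
\begin{equation}
  {\mathcal S}_{n,k}:=
  \left\{s\in{\mathbb N}^m:
  \sum_{i=1}^m(i-1)s_i=n-k,\ \sum_{i=1}^m s_i=k\right\}.
  \label{set:part}
\end{equation}
The two constraints read $As=(n-k,k)^\top$, where
\[
  A=\left(
    \begin{array}{ccccc}
      0&1&2&\cdots&m-1\\
      1&1&1&\cdots&1
    \end{array}
  \right)
\]
is the matrix of the rational normal curve. Write $x^s:=\prod_i x_i^{s_i}$ and
$s!:=\prod_i s_i!$. The $A$-hypergeometric distribution with parameter
$x\in{\mathbb R}^m_{>0}$ is
\begin{equation}
  q_{n,k}(s;x):=\frac{x^s/s!}{Z_{n,k}(x)},\qquad
  Z_{n,k}(x):=\sum_{t\in{\mathcal S}_{n,k}}\frac{x^t}{t!},\qquad
  s\in{\mathcal S}_{n,k}.
  \label{def:dist}
\end{equation}
An MLE for an observation $s$ is a point of ${\mathbb R}^m_{>0}$ at which
$q_{n,k}(s;\cdot)$ attains its supremum.

\section{Maximum likelihood estimation}
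\label{sect:MLE}

In this section, we prove the nonexistence of the MLE directly from
the definition (\ref{def:dist}).

\begin{theorem}[\cite{mano2017}]
  \label{thm:main}
  Let $n\ge k+2\ge 4$. No $s\in{\mathcal S}_{n,k}$ has an MLE in the model
  $(\ref{def:dist})$. Hence, whatever the true parameter is, the MLE fails to
  exist with probability one.
\end{theorem}

\begin{proof}
  Some $s_j$ is zero, for otherwise (\ref{set:part}) and $m\ge 3$ would give
  \[
    n-k\ge s_2+(m-1)s_m\ge m=n-k+1.
  \]
  The numerator $x^s/s!$ then does not depend on $x_j$. The denominator
  $Z_{n,k}(x)$ is strictly increasing in $x_j$, because its coefficients are
  positive and $x_j$ occurs in the term of the partition
  \[
    n=j+(m+1-j)+\underbrace{1+\cdots+1}_{k-2}.
  \]
  So, at any $x$, decreasing $x_j$ strictly increases $q_{n,k}(s;x)$.
\end{proof}

\begin{remark}\rm
  The other forms in which \cite{mano2017} expresses the theorem can be read
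  from the same proof. The coordinate $t_j$ is non-negative on
  ${\mathcal S}_{n,k}$, vanishes at $s$, and is positive at some other point.
  Thus $s$ lies on a proper face of the Newton polytope, the convex hull of
  ${\mathcal S}_{n,k}$. Moreover, if $S$ follows (\ref{def:dist}), then
  ${\mathbb E}[S_j]>0=s_j$ for every $x$, so the likelihood equation
  ${\mathbb E}[S]=s$ has no solution. Finally, using $\log x$ or
  the generalized odds ratios as the parameter gives the same family of
  distributions, and so does not affect the conclusion.
\end{remark}

\begin{example}\rm
  For $n=k+2$ (Example~5.4 of \cite{mano2017}), the size indices are
  $(n-4,2,0)$ and $(n-3,0,1)$. The first misses the size $3$, and its
  probability increases to one as $x_3\downarrow 0$. The second misses the size
  $2$, and its probability increases to one as $x_2\downarrow 0$.
\end{example}

\section{Samples of multiple size indices}
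\label{sect:multi}

In this section, we consider an i.i.d.\ sample $s^{(1)},...,s^{(N)}$, whose
likelihood is
\[
  L(x):=\prod_{l=1}^N q_{n,k}(s^{(l)};x).
\]
It is noted in \cite{mano2017} that an MLE may exist once $N\ge 2$. Counting
the missing sizes shows that $N$ must in fact grow linearly with $n-k$. We are
not aware of an earlier statement of the two results below. Put $d:=n-k=m-1$.
Theorem~\ref{thm:main} is the case $N=1$ of the first.

\begin{theorem}
  \label{thm:multi}
  If $2N\le n-k$, no sample of $N$ size indices has an MLE.
\end{theorem}

\begin{proof}
  If all the sizes $1,...,m$ occurred in the sample, we would have
  \[
    Nd=\sum_{l=1}^N\sum_{i=1}^m(i-1)s^{(l)}_i\ge 1+2+\cdots+d
    =\frac{d(d+1)}{2},
  \]
  contrary to $2N\le d$. So some size $j$ is missing from every observation.
  As in the proof of Theorem~\ref{thm:main}, decreasing $x_j$ strictly
  increases each factor of $L(x)$.
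\end{proof}

The next proposition shows how little is lost in this count.

\begin{proposition}
  \label{prop:sharp}
  Consider an i.i.d.\ sample of size $N$ from $(\ref{def:dist})$.
  \begin{enumerate}
  \item[(1)] For $k=2$, an MLE exists with positive probability if and only if
    $2N\ge n-k+1$.
  \item[(2)] For $k\ge 3$ and $n-k\ge 6$, an MLE exists with positive
    probability if and only if $2N\ge n-k+2$.
  \end{enumerate}
\end{proposition}

The proof of (2) borrows two ideas. That a partition has at most one large
cluster is observed in Remark~5.3 of \cite{mano2017}. The compactness argument
is the standard one for exponential families on finite sets; we follow
the version of Bogdan et al.\ \cite{bogdan2022} and include it for
completeness.

\begin{proof}
  Every sample has positive probability, so the question is whether some sample
  of size $N$ has an MLE.

  For (1), necessity is Theorem~\ref{thm:multi}. The polynomial $Z_{n,2}$ has
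  $\lfloor n/2\rfloor$ terms, and no two of them share a variable. Hence
  the model consists of all strictly positive distributions on
  ${\mathcal S}_{n,2}$. If $2N\ge n-1$, then $N\ge\lfloor n/2\rfloor$, and we
  can take a sample containing every size index. Its empirical distribution
  belongs to the model and maximizes the likelihood.

  For (2), let us write $[a,b,c]$ for the size index of the partition with
  cluster sizes $a+1,b+1,c+1,1,...,1$, where $a,b,c\in{\mathbb N}$ and
  $a+b+c=d$.

  For necessity, Theorem~\ref{thm:multi} leaves only the case $2N=d+1$. Call
  a size $i$ large if $i-1>d/2$. There are $N$ large sizes, and by
  (\ref{set:part}) a partition has at most one large cluster. If some size is
  missing from the sample, there is no MLE, as before. Otherwise each
  observation has exactly one large cluster. Doubling $x_i$ for all large $i$
  then doubles each numerator $x^{s^{(l)}}/s^{(l)}!$. It multiplies
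  $Z_{n,k}(x)$ by less than two, because $[N-1,N-1,1]$ has no large cluster.
  Therefore $L$ increases, and again there is no MLE.

  For sufficiency, let $2N\ge d+2$, and take a sample that contains
  the $\lfloor(d+3)/2\rfloor\le N$ size indices
  \begin{equation}
    [d,0,0],\quad [d-1,1,0],\quad [d-2,2,0],\quad
    [1,j,d-1-j],\ \ 2\le j\le (d-1)/2.
    \label{set:sample}
  \end{equation}
  By the symmetry $j\leftrightarrow d-1-j$, it contains $[1,j,d-1-j]$ for all
  $2\le j\le d-3$. Put $f(a):=\log x_{a+1}$ for $0\le a\le d$. Replacing $x_i$
  with $uv^{i-1}x_i$, where $u,v>0$, multiplies every term of $Z_{n,k}$ by
  $u^kv^d$ and leaves (\ref{def:dist}) unchanged. So we may restrict $f$ to
  the linear space defined by $f(0)=f(d)=0$. Let
  \[
    F(t):=\log x^t,\qquad
    h(f):=\sum_{l=1}^N
    \left\{\max_{t\in{\mathcal S}_{n,k}}F(t)-F(s^{(l)})\right\}\ge 0.
  \]
  Since $1\le t!\le k!$ on ${\mathcal S}_{n,k}$, we have
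  $L\le(k!)^Ne^{-h(f)}$. The function $h$ is continuous and positively
  homogeneous of degree one. If it vanishes only at $f=0$, then $L\to 0$ as
  $\|f\|\to\infty$, and the positive continuous function $L$ attains its
  maximum.

  Suppose, then, that $h(f)=0$. Every size index in (\ref{set:sample})
  maximizes $F$. As $F([a,b,c])=f(a)+f(b)+f(c)$, the maximum is
  $F([d,0,0])=0$. Put $\Delta_j:=f(j)-f(j-1)$. For $3\le j\le d-3$, a range
  which is not empty because $d\ge 6$,
  \begin{align*}
    F([d-2,1,1])&\le F([d-2,2,0])
    &&\text{gives}\quad \Delta_1\le\Delta_2,\\
    F([2,j-1,d-1-j])&\le F([1,j,d-1-j])
    &&\text{gives}\quad \Delta_2\le\Delta_j,\\
    F([0,j,d-j])&\le F([1,j-1,d-j])
    &&\text{gives}\quad \Delta_j\le\Delta_1.
  \end{align*}
  Hence $f(j)=jf(1)$ for $0\le j\le d-3$. Now $0=F([1,2,d-3])=d\,f(1)$, so
  these values are all zero. Finally, $F([d-2,2,0])=F([d-1,1,0])=0$ gives
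  $f(d-2)=f(d-1)=0$. Thus $f=0$, as required.
\end{proof}

\begin{example}\rm
  Some restriction on $n-k$ is needed in Proposition~\ref{prop:sharp}~(2).
  The four terms of
  \[
    Z_{7,3}(x)=\frac{x_1x_3^2}{2}+\frac{x_2^2x_3}{2}+x_1x_2x_4
    +\frac{x_1^2x_5}{2}
  \]
  take arbitrary positive values, as is seen by setting $x_1=1$ and choosing
  $x_3,x_2,x_4,x_5$ in turn. An MLE therefore exists only when all four size
  indices are observed. This requires $N\ge 4$, whereas $2N\ge n-k+2$ already
  holds for $N=3$.
\end{example}

\end{document}
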